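\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\def\ep{\epsilon}\def\de{\delta}\def\la{\lambda}\def\si{\sigma}\def\om{\omega}
\def\ff{\infty}\def\wh{\widehat}\def\wt{\widetilde}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}\def\LL{\mathbb L}
\def\JJ{{\cal J}}\def\DD{{\cal D}}\def\GG{{\cal G}}\def\HH{{\cal H}}
\def\bP{{\bf P}}\def\bE{{\bf E}}\def\bQ{{\bf Q}}
\def\dd{\,\bar dp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title{Size and shape of the critical attractive polymer for L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We weight the paths of a symmetric L\'evy process, with local time $L^x_t$, by
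\[
\exp\Big(-\gamma\int_{-\ff}^\ff (L^{x+1}_t-L^x_t)^2\,dx\Big).
\]
Suppose that the L\'evy exponent varies regularly, with index $\alpha>1$ at infinity and index larger than $1$ at zero. We show that the weighted path forms a globule of size $t^{(2\alpha-1)/(4\alpha-1)+o(1)}$, that its rescaled local time converges in $L^1$, up to translation, to a deterministic profile, and we find the exact logarithmic asymptotics of the partition function. For Brownian motion the size exponent is $3/7$, whereas for simple random walk it is $1/2$. These results follow from a theorem on finite range, positive definite pair interactions of total mass zero in $\RR^d$. For Brownian motion in dimension $d\ge2$, every exponent strictly between $1/(d+2)$ and $1/(d+1)$ occurs.
\end{abstract}

\section{Introduction}

The background to this paper is a theorem of van der Hofstad, Klenke and K\"onig, \cite{HKK}. Write $\ell^x_n$ for the local time of simple random walk on $\ZZ$, and give each path of $n$ steps the weight
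\begin{equation}\label{lat}
\exp\Big(-\gamma\sum_{x\in\ZZ}(\ell_n^{x+1}-\ell_n^x)^2\Big),\qquad\gamma>0 .
\end{equation}
This is the critical attractive polymer. It penalizes self-intersections and rewards contacts, and any stronger reward confines the path to a bounded set, \cite{HK}. It is shown in \cite{HKK} that the weighted walk has size $n^{1/2}(\log n)^{-1/4}$, and the shape of its local time and the asymptotics of the partition function are found. The proof rests on Knight's Markovian description of the local time, which is special to nearest neighbor paths on the line. On $\ZZ^d$ the predicted size exponent is $1/(d+1)$; see \cite{HK,BSW}.

This model led Chen, Li, Marcus and Rosen, \cite{CLMR}, and Marcus and Rosen, \cite{MR}, to the Hamiltonian
\begin{equation}\label{H1}
H_t=\gamma\int_{-\ff}^\ff(L^{x+1}_t-L^x_t)^2\,dx,
\end{equation}
in which $L^x_t$ is the local time of Brownian motion or, in \cite{MR}, of a symmetric L\'evy process $X$ with $Ee^{ipX_t}=e^{-t\psi(p)}$. They prove that $H_t$ has mean of order $t$ and mixed normal fluctuations. For Brownian motion this has been extended to other functions of the increments, \cite{C,CLP}. All these theorems concern the unweighted process. They do not describe the polymer measure
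\begin{equation}\label{Q}
dQ_t=Z_t^{-1}e^{-H_t}\,dP,\qquad Z_t=Ee^{-H_t},
\end{equation}
which lives on paths with $H_t=o(t)$. Our aim is to describe it.

For $0<\theta<1$ consider the variational problem
\begin{equation}\label{J}
\JJ(u)=\int_{\RR^d}\big(|\nabla u|^2+u^\theta\big)\,dx,\qquad
\chi=\inf\Big\{\JJ(u):0\le u\in H^1,\ \int u=1\Big\}.
\end{equation}
Its minimizers are the translates of a single radial function $u_*$ with compact support; (see Lemma \ref{lem-var}).

\begin{theorem}\label{th-1}
Let $X$ be a symmetric L\'evy process on $\RR$ such that $\psi$ is regularly varying at zero with index $1<\beta\le2$, and at infinity with index $1<\alpha\le2$. Let $H_t$ be given by (\ref{H1}), and take $d=1$, $\theta=1/\alpha$ in (\ref{J}). Let $R=R_t=o(t)$ satisfy
\begin{equation}\label{R1}
\frac{\gamma t^2}{R^4}\sim c_\alpha\,\psi^{-1}\Big(\frac{16\gamma t}{R}\Big),\qquad
c_\alpha=\frac{\Gamma(1/2+1/\alpha)}{2\sqrt\pi\,\Gamma(1+1/\alpha)\sin(\pi/\alpha)},
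\end{equation}
so that $R_t$ is regularly varying with index $(2\alpha-1)/(4\alpha-1)$. Then, as $t\to\ff$, $\log Z_t\sim-\chi\gamma t^2/R^3$, and for every $\ep>0$,
\begin{equation}\label{shape1}
Q_t\Big(\inf_{z\in\RR}\int_{-\ff}^\ff\Big|\frac Rt\,L_t^{Rx+z}-u_*(x)\Big|\,dx>\ep\Big)\longrightarrow0 .
\end{equation}
\end{theorem}

(Here $\psi^{-1}$ is an asymptotic inverse of $\psi$ at infinity.)

For Brownian motion $R$ is a multiple of $t^{3/7}$, $\log Z_t$ is of order $t^{5/7}$, and the graph of $\sqrt{u_*}$ is a rescaled arch of a cycloid. The constants are given in Remark \ref{rem-BM}. Thus Brownian motion and simple random walk give polymers with different exponents. Note also that the exponent is set by $\psi$ at infinity, although the normalization in \cite{MR} is set by $\psi$ at zero.

\medskip
Our method does not use a Markov property in the space variable, and it works in every dimension. Let $X$ be a symmetric L\'evy process in $\RR^d$ with exponent $\psi$, let $\ell_t=\int_0^t\de_{X_s}\,ds$ be its occupation measure, and let $V$ be a symmetric signed measure with Fourier transform $v$. With $\bar dp=(2\pi)^{-d}dp$, set
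\begin{equation}\label{H}
H_t=\int v(p)\,|\wh\ell_t(p)|^2\dd,\qquad
F(s)=\frac12\int\log\Big(1+\frac{4s\,v(p)}{\psi(p)}\Big)\dd .
\end{equation}
Formally $H_t=\int_0^t\int_0^tV(X_s-X_{s'})\,ds\,ds'$, and (\ref{H1}) is the case $v(p)=4\gamma\sin^2(p/2)$. Our hypotheses are:
\begin{enumerate}
\item $\psi(p)\asymp\psi_0(|p|)$ for $|p|\le1$, where $\psi_0$ is regularly varying at zero with index $1\le\beta\le2$; and $\psi(p)\ge c|p|^{\alpha_0}$ for $|p|\ge1$, for some $0<\alpha_0\le1/2$.
\item $V$ is finite and has compact support, $v\ge0$, and $v(p)\sim b|p|^2$ as $p\to0$, for some $b>0$.
\item $F$ is finite and regularly varying at infinity with index $0<\theta<1$, and $v(p)/\psi(p)\le C/F^{-1}(|p|^d)$ for $|p|\ge1$.
\end{enumerate}
(Condition 2 says that repulsion and attraction cancel exactly. Condition 3 holds if $v/\psi\sim c|p|^{-d/\theta}$ at infinity, but it also allows $v$ to oscillate.)

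Define $R=R_t$ and $S=S_t$ by
\begin{equation}\label{RS}
S=\frac{b\,t^2}{R^{d+2}}=R^dF\Big(\frac t{R^d}\Big).
\end{equation}
Since $F$ is concave there is a unique solution, and $R_t$ is regularly varying with index
\begin{equation}\label{nu}
\nu=\frac{2-\theta}{2+d(2-\theta)} .
\end{equation}
Let $Q_t$ and $Z_t$ be as in (\ref{Q}), let $\mu_{t,z}=t^{-1}\int_0^t\de_{(X_s-z)/R}\,ds$, and let dist be the Prokhorov distance.

\begin{theorem}\label{th-2}
Under Conditions 1--3,
\begin{equation}\label{Z}
\lim_{t\to\ff}S^{-1}\log Z_t=-\chi .
\end{equation}
Moreover, for each $\ep>0$ there is a $c>0$ such that, for all large $t$,
\begin{equation}\label{shape}
Q_t\Big(\inf_{z\in\RR^d}{\rm dist}\big(\mu_{t,z},\,u_*(x)\,dx\big)>\ep\Big)\le e^{-cS}.
\end{equation}
\end{theorem}

In particular, if $s$ and $s'$ are independent and uniform on $[0,t]$, then under $Q_t$ the law of $(X_s-X_{s'})/R$ converges to the law with density $u_**u_*$. This is the sense in which $R$ is the size of the polymer. The theorem accounts for all but $o(t)$ of the time. It does not locate the two endpoints or bound the diameter of the range.

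The exponent is not universal, even for Brownian motion. Let $k$ be a smooth radial probability density with compact support and $\wh k\ge0$, and let $G_\kappa$ be the Bessel kernel, with Fourier transform $(1+|p|^2)^{-\kappa/2}$. For $d\ge2$ and $\kappa>d-2$, the potential $V=(\de_0-k)*(kG_\kappa)$ has $v(p)\sim k(0)|p|^{-\kappa}$ at infinity, and Conditions 1--3 hold with $\theta=d/(2+\kappa)$. As $\kappa$ varies, $\nu$ takes every value in $(1/(d+2),1/(d+1))$. A Coulomb core in $\RR^3$ gives $\nu=5/23$. The lattice prediction is the limiting value as $\theta\to0$.

We also obtain the lower tail of $H_t$, far below its mean.

\begin{corollary}\label{cor}
Assume Conditions 1--3 and let $q=(d+2\theta)/(2+d(2-\theta))$. Then $H_t/S\to q\chi$ in $Q_t$-probability, and for each $x>0$,
\[
\lim_{t\to\ff}S^{-1}\log P(H_t\le xS)=-(1-q)\chi\,(q\chi/x)^{q/(1-q)} .
\]
\end{corollary}

The function $F$ is the Gaussian approximation to the free energy of a dense polymer, which goes back to Edwards, \cite{E}. For the Hamiltonian (\ref{H1}),
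\[
F(s)=4c_{\psi,0}\,\gamma s-4c_{\psi,1}\,(\gamma s)^2+O(s^3)\qquad\mbox{as }s\to0,
\]
where $c_{\psi,0}$ and $c_{\psi,1}$ are the constants that give the mean and the variance in \cite{MR}. So the central limit theorem reflects the first two Taylor coefficients of $F$, and the polymer reflects its growth at infinity.

\medskip
Section \ref{sec-main} reduces the theorems to three lemmas. Section \ref{sec-est} contains estimates for occupation measures and determinants. The upper bound on the partition function is proved in Section \ref{sec-up}. The lower bound is proved in Section \ref{sec-low}, by means of a dimension-free lemma on independent random vectors, given in Section \ref{sec-bal}. Section \ref{sec-var} treats the variational problem.

\section{Proofs of Theorems \ref{th-1} and \ref{th-2}}\label{sec-main}

We begin with a heuristic account. Put
\begin{equation}
\rho=t/R^d,\qquad K=F(\rho)^{1/d},\qquad\eta=S/t=K^d/\rho .
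\end{equation}
Suppose that the occupation density is close to $\rho u(x/R)$ on large scales.
\begin{enumerate}
\item The low frequencies contribute $b\rho^2R^{d-2}\int|\nabla u|^2=S\int|\nabla u|^2$ to $H_t$.
\item Where the density is $s$, its fluctuations resemble a Gaussian field with spectral density $2s/\psi$. For this field the weight $e^{-H_t}$ costs $F(s)$ per unit volume, mostly at frequencies of order $K$. The total cost is $S\int u^\theta$.
\item Keeping the path in a region of size $R$ costs about $t\psi_0(1/R)=o(S)$.
\end{enumerate}
The difficulty is to justify step 2 on events of probability $e^{-CS}$.

From now on $t$ is large. Since $\eta=\rho^{\theta-1+o(1)}$ and $R=\rho^{1-\theta/2+o(1)}$, and $\rho$ and $K$ grow like powers of $t$, there is a $c>0$ such that
\begin{equation}\label{scales}
\eta\le t^{-c},\qquad t/R\le St^{-c},\qquad R^2=o(t).
\end{equation}
By Condition 1, $X_s$ has a smooth density $p_s$. Define a probability density $U_t$ by
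\begin{equation}
U_t(x)=\rho^{-1}(p_{n_0}*\ell_t)(Rx),\qquad n_0=\lceil\eta^{-1/4}\rceil .
\end{equation}
For $M>1$ let
\[
f_M(s)=\min(Ms,\,s^\theta,\,M^\theta),\qquad\JJ_M(u)=\int\big(|\nabla u|^2+f_M(u)\big)\,dx .
\]
Thus $f_M$ is linear on $[0,s_M]$, where $s_M=M^{-1/(1-\theta)}$, and equals $s^\theta$ on $[s_M,M]$.

\begin{lemma}\label{lem-up}
Under Conditions 1--3, for each $M>1$, $0<\ep<1$ and all large $t$,
\[
E\exp\big(-H_t+(1-\ep)S\JJ_M(U_t)\big)\le e^{\ep S}.
\]
\end{lemma}

\begin{lemma}\label{lem-low}
Under Conditions 1--3, $\liminf_{t\to\ff}S^{-1}\log Z_t\ge-\chi$.
\end{lemma}

\begin{lemma}\label{lem-var}
We have $\chi>0$, and the minimizers in (\ref{J}) are the translates of one radial function $u_*$ with compact support. If $M_n\to\ff$ and $u_n\in H^1$ are probability densities, then $\liminf\JJ_{M_n}(u_n)\ge\chi$. If, in addition, $\JJ_{M_n}(u_n)\to\chi$, then $\inf_z\|u_n(\cdot+z)-u_*\|_1\to0$.
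\end{lemma}

\begin{proof}[\bf Proof of Theorem \ref{th-2}]
By Lemma \ref{lem-up}, for every event $B$ and $0<\ep'<1$,
\[
E(e^{-H_t};B)\le\exp\Big(\ep'S-(1-\ep')S\inf_B\JJ_M(U_t)\Big).
\]
Take $B$ to be the whole space and $M$ large. Then Lemmas \ref{lem-low} and \ref{lem-var} give (\ref{Z}). By Lemma \ref{lem-var}, given $\ep$ there are $M$ and $\de>0$ such that $\JJ_M(u)\ge\chi+\de$ whenever $\inf_z\|u(\cdot+z)-u_*\|_1>\ep$. Taking $\ep'$ small we get
\begin{equation}\label{L1}
Q_t\Big(\inf_z\|U_t(\cdot+z)-u_*\|_1>\ep\Big)\le e^{-cS}.
\end{equation}
Finally, $U_t$ is the convolution of $\mu_{t,0}$ with the density of $X_{n_0}/R$. This variable tends to zero in probability, because $n_0\psi(p/R)\le n_0R^{-1+o(1)}\to0$ by (\ref{scales}). This gives (\ref{shape}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th-1}]
Conditions 1 and 2 hold, with $b=\gamma$. In (\ref{H}) substitute $p=y\psi^{-1}(16\gamma s)$. Then $16\gamma s/\psi(p)\to|y|^{-\alpha}$ locally uniformly in $y\ne0$, Potter's bounds, \cite[Theorem 1.5.6]{BGT}, give an integrable majorant, and the periodic factor is averaged. Hence
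\[
\lim_{s\to\ff}\frac{F(s)}{\psi^{-1}(16\gamma s)}
=\frac1{4\pi^2}\int_0^\pi\!\!\int_{-\ff}^\ff\log\Big(1+\frac{\sin^2x}{|y|^\alpha}\Big)dy\,dx=c_\alpha .
\]
So Condition 3 holds with $\theta=1/\alpha$, and (\ref{R1}) and (\ref{RS}) define asymptotically equivalent functions $R_t$. In view of (\ref{Z}) and (\ref{L1}), it remains to show that $\Delta_t=\|L_t-p_{n_0}*L_t\|_1$ satisfies
\begin{equation}\label{De}
S^{-1}\log P(\Delta_t>\ep t)\to-\ff .
\end{equation}
Divide $[0,t]$ into equal intervals of length $T\sim n_0^2$. By the triangle inequality, $\Delta_t$ is at most a sum of $t/T$ independent copies of $\Delta_T\le2T$. By Plancherel's theorem and (\ref{m2}) below,
\[
E\|L_T-p_{n_0}*L_T\|_2^2\le2T\int\min(n_0,1/\psi)\dd\le T^{1+(1-1/\beta)/2+o(1)}.
\]
For $\de>0$, the expected mass of $L_T$ and of $p_{n_0}*L_T$ outside $\{|x|\le T^{1/\beta+\de}\}$ is $o(T)$. Take $\de<(1-1/\beta)/2$ and use the Cauchy--Schwarz inequality on this interval, to get $E\Delta_T=o(T)$. Hoeffding's inequality now bounds the probability in (\ref{De}) by $e^{-ct/T}$, and $t/T\sim S\eta^{-1/2}$.
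\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Replacing $V$ by $\la V$ preserves Conditions 1--3, and multiplies $S$ asymptotically by $\la^q$. Hence $S^{-1}\log Ee^{-\la H_t}\to-\chi\la^q$ for all $\la>0$. The limit is differentiable. So, by Chebyshev's inequality, $H_t/S\to q\chi\la^{q-1}$ in probability under the polymer measure for $\la V$. These values fill $(0,\ff)$, and the usual change of measure shows that the limit in the corollary is $\inf_{\la>0}(\la x-\chi\la^q)$.
\end{proof}

\begin{remark}\label{rem-BM}
When $d=1$ we show in Section \ref{sec-var} that $(u_*')^2=u_*^\theta-\la u_*$, where $\la=\chi(2+\theta)/(4-\theta)$. For $\theta=1/2$ the solution of mass one is
\[
x=A^{3/4}(s+\sin s),\qquad u_*(x)=\frac A4(1+\cos s)^2,\qquad|s|\le\pi,
\]
with $A=\la^{-2}=(4/(5\pi))^{4/7}$. Thus $\chi=\frac75(5\pi/4)^{2/7}$. For Brownian motion $\psi^{-1}(s)=\sqrt{2s}$ and $c_2=1/\pi$, so that
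\[
R=\Big(\frac{\pi^2\gamma}{32}\Big)^{1/7}t^{3/7},\qquad
\log Z_t\sim-\frac75\Big(\frac{51200}{\pi^4}\Big)^{1/7}\gamma^{4/7}\,t^{5/7}.
\]
\end{remark}

\section{Estimates for occupation measures and determinants}\label{sec-est}

Every symmetric L\'evy exponent satisfies $\psi(np)\le n^2\psi(p)$ for integers $n$. Taking $n=\lceil1/|p|\rceil$, we see from Conditions 1 and 2 that
\begin{equation}\label{low}
\psi(p)\ge c|p|^2\quad\mbox{and}\quad v(p)/\psi(p)\le C,\qquad|p|\le1 .
\end{equation}
With Condition 3 this shows that $v/\psi$ is integrable. We write $[\xi]_m=(E|\xi|^m)^{1/m}$.

\begin{lemma}\label{lem-occ}
Let $X$ be any symmetric L\'evy process, and let $\psi=\psi(p)>0$, $\tau>0$ and $m\ge2$. Then, with $C_m$ depending only on $m$,
\begin{gather}
2\tau/\psi-2/\psi^2\le E|\wh\ell_\tau(p)|^2\le2\tau/\psi,\label{m2}\\
[\wh\ell_\tau(p)]_m\le C_m(\tau/\psi)^{1/2},\label{mm}\\
\big[E(\wh\ell_\tau(p)\,|\,X_\tau)\big]_m\le2m/\psi .\label{br}
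\end{gather}
\end{lemma}

\begin{proof}
We have $E|\wh\ell_\tau(p)|^2=2\int_0^\tau(\tau-s)e^{-s\psi}ds$, which gives (\ref{m2}). If $\tau\psi\le1$, (\ref{mm}) follows from $|\wh\ell_\tau|\le\tau$. Otherwise consider the martingale $\wh\ell_s(p)+e^{ip\cdot X_s}(1-e^{-(\tau-s)\psi})/\psi$, $s\le\tau$. Its initial value is at most $1/\psi$, and it changes by at most $3/\psi$ over a time $1/\psi$. Azuma's inequality gives (\ref{mm}).

For (\ref{br}) fix $0<s<\tau$. Choose finite unions of intervals $I_1,I_2,\ldots\subset[0,\tau]$ with $|I_i|=s$, and $|I_i\cap I_j|=s^2/\tau$ for $i\ne j$. (Let $I_{i+1}$ take the fraction $s/\tau$ of each interval of the partition generated by $I_1,\ldots,I_i$.) Let $X(I_i)$ be the sum of the increments of $X$ over $I_i$. Then $(X(I_i),X_\tau)$ has the law of $(X_s,X_\tau)$, so
\[
E(e^{ip\cdot X_s}|X_\tau)=E\Big(\frac1n\sum_{i=1}^ne^{ip\cdot X(I_i)}\,\Big|\,X_\tau\Big).
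\]
As $n\to\ff$, the second moment of the average tends to $e^{-2\psi s(\tau-s)/\tau}\le e^{-\psi\min(s,\tau-s)}$. The left side has modulus at most one. Therefore its $[\,\cdot\,]_m$ norm is at most $e^{-\psi\min(s,\tau-s)/m}$. Now integrate in $s$.
\end{proof}

For a positive trace class operator $A$ let $\DD(A)=\log\det(I+A)$. We use the standard facts that $\DD$ is increasing, concave and subadditive, and that $\DD(A)\le\sum_i\log(1+A_{ii})\le\tr A$ in any orthonormal basis.

For an even function $w\ge0$, let $\HH_w$ be the real Hilbert space generated by the finite signed measures with $\|\mu\|^2=\int w|\wh\mu|^2\dd<\ff$. Let $\om$ be a random signed measure with $E\|\om\|^2<\ff$, and let $\om_x$ be its translate by $x$. For integrable $u\ge0$ put
\[
A_u=\int u(x)E(\om_x\otimes\om_x)\,dx,\qquad a(p)=w(p)E|\wh\om(p)|^2 .
\]
By Plancherel's theorem, $u\equiv1$ gives the Fourier multiplier $a$. Thus
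\begin{equation}\label{Au}
\|A_u\|\le\|u\|_\ff\|a\|_\ff,\qquad\tr A_u=\|u\|_1\int a\dd .
\end{equation}

\begin{lemma}\label{lem-det}
Suppose that $w$ is the Fourier transform of a finite signed measure, and that this measure and $\om$ are supported in $\{|x|\le r\}$. Let $u$ be constant on each cube of a grid of side $l>4r$, and let $\Phi=\iint\log(1+u(x)a(p))\dd\,dx$. Then
\[
\Phi-(4dr/l)\tr A_u\le\DD(A_u)\le(1+4r/l)^d\,\Phi .
\]
\end{lemma}

\begin{proof}
Let $B\subset B'$ be concentric cubes with sides $l'-4r$ and $l'$. For $x\in B$ the measures $\om_x$ are supported in one cube of side $l'-2r$. For any $\mu\in\HH_w$ supported in that cube, and any $k\in\RR^d$, the Poisson summation formula gives
\begin{equation}\label{poi}
\|\mu\|^2=(l')^{-d}\sum_{p\in k+(2\pi/l')\ZZ^d}w(p)|\wh\mu(p)|^2 .
\end{equation}
(Apply it to a mollification of $\mu$ and pass to the limit.) So we may compute $\DD(sA_{1_B})$ in the coordinates $((l')^{-d}w(p))^{1/2}\wh\mu(p)$. If in these coordinates we integrate over $x\in B'$ rather than $x\in B$, we get the diagonal matrix with entries $sa(p)$. In doing so we add a positive operator of trace $s|B'\setminus B|\int a\dd$. Averaging over $k$ gives
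\[
0\le|B'|\int\log(1+sa)\dd-\DD(sA_{1_B})\le s|B'\setminus B|\int a\dd .
\]
For the upper bound let $B$ run over the grid and use subadditivity. For the lower bound let $B'$ run over the grid, and set $u$ equal to zero outside the cubes $B$. Measures that come from different cubes $B$ have supports at distance at least $2r$. Hence they are orthogonal, and the values of $\DD$ add.
\end{proof}

\section{Proof of Lemma \ref{lem-up}}\label{sec-up}

\subsection{Separating the frequencies}

Fix an integer $m$ with $2m>d/\theta$. By (\ref{low}), Condition 3 and Potter's bounds,
\begin{equation}\label{pot}
\frac{\rho v(p)}{\psi(p)}\le C\Big(\frac K{|p|}\Big)^{2m}\ \mbox{ for }|p|\le K,\qquad
\frac{\rho v(p)}{\psi(p)}\le C\Big(\frac K{|p|}\Big)^{d+c}\ \mbox{ for }|p|\ge K .
\end{equation}
Let $k$ be a smooth even probability density with compact support and $\wh k\ge0$. For a constant $N=N(M,\ep)$, chosen in Subsection \ref{ss-det}, set
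\[
w(p)=2v(p)\big(1-\wh k(Np/K)\big)^m .
\]
This is the Fourier transform of a measure whose support is bounded uniformly in $t$. By (\ref{pot}),
\begin{equation}\label{w}
\rho w/\psi\le C,\qquad\int w/\psi\dd\le C\eta .
\end{equation}
In this section we work in $\HH_w$. Put $H'=\frac12\|\ell_t\|^2$. If $c$ is small, then
\[
H_t-H'\ge(1-\ep)\,b\int_{|p|\le c}|p|^2|\wh\ell_t|^2\dd\ge(1-\ep)S\|\nabla U_t\|_2^2-1 .
\]
Here we use the identity $S\|\nabla U_t\|_2^2=b\int|p|^2e^{-2n_0\psi}|\wh\ell_t|^2\dd$, in which the region $|p|>c$ contributes $o(1)$ because $n_0$ grows like a power of $t$. Let $I(g)=F(\rho)\int f_M(g/\rho)\,dx$, so that $S\int f_M(U_t)=I(p_{n_0}*\ell_t)$. It suffices to prove
\begin{equation}\label{goal}
E\exp\big(-H'+(1-\ep)I(g)\big)\le e^{o(S)}
\end{equation}
for $g=p_{n_0}*\ell_t$.

Let $\Delta(y)=\|p_{n_0}(\cdot-y)-p_{n_0}\|_1$. Then $\Delta(y)\to0$ for each $y$. Indeed, $p_1$ dominates a multiple of a smooth density with compact support. So $p_{n_0}$ is a mixture of laws that contain a binomial number of convolution factors of this density, and the local limit theorem applies. Now let $n=\lfloor t\rfloor$ and, from here on,
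\[
g=\sum_{j=0}^{n-1}p_{n_0}(\cdot-X_j).
\]
We have $\|g-p_{n_0}*\ell_t\|_1\le1+\sum_{j<n}\int_0^1\Delta(X_{j+s}-X_j)\,ds$. The summands are independent, bounded by $2$, and have mean $o(1)$. So for each $\de>0$ this norm is at most $\de t$, except with probability $e^{-ct}$. The functional $I$ is Lipschitz on $L^1$ with constant $M\eta$, and $I\le MS=o(t)$ on functions of mass at most $t$. Consequently it is enough to prove (\ref{goal}) for the new $g$.

\subsection{Conditioning on the positions at integer times}

Let $\GG=\si(X_j,\,j\ge0)$. Given $\GG$, the occupation measures $\ell^j$ of the time intervals $[j,j+1]$ are independent. Let $\om^j$ be the difference between $\ell^j$ and a conditionally independent copy of it, and let $\om=\om^0$. By Lemma \ref{lem-occ}, Minkowski's inequality and (\ref{w}),
\begin{equation}\label{om}
4/\psi-36/\psi^2\le E|\wh\om|^2\le4/\psi,\qquad E\|\om\|^4\le C\eta^2 .
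\end{equation}

Let $G$ be an independent standard Gaussian vector in a finite dimensional subspace of $\HH_w$. All our bounds are uniform in the subspace. We have $e^{-H'}\le E_Ge^{i\langle G,\ell_t\rangle}$. Put $\la=\eta^{3/4}$ and, for fixed $G$,
\[
W_j=\frac{1-\la}4E\big(\langle G,\om^j\rangle^2\,1_{\{\langle G,\om^j\rangle^2\le\la\}}\,\big|\,\GG\big).
\]
This is a function of $(X_j,X_{j+1})$ with values in $[0,\la]$. Note that $|E(e^{i\langle G,\ell^j\rangle}|\GG)|^2=E(\cos\langle G,\om^j\rangle|\GG)$, and that $1-\cos y\ge(1-\la)y^2/2$ when $y^2\le\la$. It follows that
\begin{equation}\label{cond}
E(e^{-H'}|\GG)\le E_G\exp\Big(-\sum_{j<n}W_j\Big).
\end{equation}

For fixed $G$, the variables $W_{j+n_0}-E(W_{j+n_0}|X_0,\ldots,X_j)$ are martingale differences as $j$ runs through a residue class modulo $n_0+1$. Fix $\de>0$. By Azuma's inequality in each class, their sum over $j<n$ is at least $-\de S$, except with probability
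\begin{equation}\label{az}
(n_0+1)\exp\Big(-\frac{c\de^2S^2}{n_0t\la^2}\Big)\le\exp(-c'S\eta^{-1/4})\le e^{-MS}.
\end{equation}
The conditional expectations add up to $\int g(x)E^xW_0\,dx$. Let $u=\min(g,M\rho)$, and define a measure on $\HH_w$ by $\Xi=\frac{1-\la}2\int u(x)P(\om_x\in\cdot)\,dx$. Since $n_0\la\le1$, outside the exceptional event we have
\begin{equation}\label{T}
\sum_{j<n}W_j\ge T(G)-\de S-1,\qquad T(G):=\frac12\int\langle G,\mu\rangle^21_{\{\langle G,\mu\rangle^2\le\la\}}\,\Xi(d\mu).
\end{equation}

We now remove the truncation in $T$. Let $A=\int\mu\otimes\mu\,\Xi(d\mu)$, and let $A'$ be its compression to the subspace. By (\ref{Au}), (\ref{w}) and (\ref{om}), $\|A\|\le C_1$ for a constant $C_1\ge1$. We have
\[
E_Ge^{-T(G)}=e^{-\DD(A')/2}E'e^{\Theta(G)},\qquad\Theta(G)=\frac12\int\langle G,\mu\rangle^21_{\{\langle G,\mu\rangle^2>\la\}}\,\Xi(d\mu),
\]
where $G$ has covariance $(I+A')^{-1}$ under $E'$. We use the dual form of the Gaussian transportation inequality, due to Bobkov and G\"otze, \cite{BG}. It states that if $\Theta(x+h)\le f(x)+\frac12\langle h,(I+A')h\rangle$ for all $x$ and $h$, with $f$ integrable, then $E'e^{\Theta(G)}\le e^{E'f(G)}$. For real $y$ and $z$,
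\[
(y+z)^21_{\{(y+z)^2>\la\}}\le(1+1/C_1)z^2+(4C_1y)^4/\la,
\]
as one sees by considering whether or not $|y+z|\ge4C_1|y|$. Since $(1+1/C_1)A'\le I+A'$, we can take $f(x)=C\la^{-1}\int\langle x,\mu\rangle^4\,\Xi(d\mu)$. By (\ref{om}),
\begin{equation}\label{BG}
\log E'e^{\Theta(G)}\le C\la^{-1}t\eta^2=o(S).
\end{equation}

Multiply (\ref{cond}) by $e^{(1-\ep)I(g)}\le e^{MS}$, take expectations, and use (\ref{az})--(\ref{BG}) and Fubini's theorem. Then let the subspace increase to $\HH_w$. We get
\begin{equation}\label{red}
E\,e^{-H'+(1-\ep)I(g)}\le1+e^{2\de S}E\exp\big((1-\ep)I(g)-\DD(A)/2\big).
\end{equation}

\subsection{The determinant}\label{ss-det}

Let $a=\frac{1-\la}2wE|\wh\om|^2$. Replace $\om$ by zero when it is not supported in $\{|x|\le r\}$. This decreases $A$ and $a$. By (\ref{om}) and the Cauchy--Schwarz inequality, it decreases $\int a\dd$ by at most $\de\eta$ if $r$ is a large constant. Next take a constant $l$ much larger than $r/\de$, and let $\bar u$ be the average of $u$ over the cubes of a grid of side $l$. Since $\|u(\cdot-y)-u\|_1\le t\Delta(y)$, we have $\|u-\bar u\|_1=o(t)$, uniformly over paths. By (\ref{Au}), replacing $u$ by $\bar u$ changes $\DD$ by $o(S)$. Lemma \ref{lem-det}, followed by Jensen's inequality in each cube, now gives
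\begin{equation}\label{DA}
\DD(A)\ge\iint\log\big(1+u(x)a(p)\big)\dd\,dx-3\de S .
\end{equation}

If $N$ is large, (\ref{om}) shows that $a\ge(1-\ep/2)4v/\psi$ for $|p|\ge K/\sqrt N$. By (\ref{pot}), the remaining frequencies contribute at most $c_NF(\rho)$ to $F(M\rho)$, where $c_N\to0$ as $N\to\ff$. Also $F(s\rho)/F(\rho)\to s^\theta$ uniformly on $[s_M,M]$. So we can fix $N=N(M,\ep)$ such that
\[
\frac12\int\log(1+s\rho a)\dd\ge(1-\ep)F(\rho)f_M(s)
\]
for $s_M\le s\le M$. The left side is concave and vanishes at zero, so the inequality holds for $0\le s\le M$. Since $f_M(u/\rho)=f_M(g/\rho)$, (\ref{DA}) gives $\DD(A)/2\ge(1-\ep)I(g)-2\de S$. As $\de$ is arbitrary, (\ref{red}) yields (\ref{goal}). \qed

\section{Sums of short independent vectors}\label{sec-bal}

A centered Gaussian vector $Y$ with covariance $\Sigma$ satisfies $Ee^{-\|Y\|^2/2}=e^{-\DD(\Sigma)/2}$. The next lemma shows that a sum of short independent vectors can be made small at the same cost, however large $\Sigma$ is. We bias each vector by its inner product with a running sum, as in the self-balancing walk of Alweiss, Liu and Sawhney, \cite{ALS}. The weights are those of linear--quadratic control, and they give the sharp constant. Relative entropy is denoted by $\Ent$.

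\begin{lemma}\label{lem-bal}
Let $y_1,\ldots,y_n$ be independent under $P$, and let $\xi_k=\xi_k(y_k)$ be centered square integrable vectors in a real separable Hilbert space. Put $\Sigma=\sum_kE(\xi_k\otimes\xi_k)$ and let $0<\de\le1/10$. There is a law $Q$ under which the conditional law of each $y_k$, given its predecessors, is at most $1+2\de$ times its law under $P$, and there is a decomposition $\sum_k\xi_k=Y+Y'$ with $E_QY=0$, such that
\begin{gather}
\Ent(Q|P)+\tfrac12E_Q\|Y\|^2\le(\tfrac12+C\de)\DD(\Sigma),\label{b1}\\
E_Q(Y\otimes Y)\le2I,\qquad E_Q(Y\otimes Y)\le2\Sigma,\label{b2}\\
E_Q\|Y'\|^2\le4n\sum_kE\big(\|\xi_k\|^2;\|\xi_k\|>\de^2\big)+4n^4e^{-1/(20\de^2)} .\label{b3}
\end{gather}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
Replace $\xi_k$ by the centered version of $\xi_k1_{\{\|\xi_k\|\le\de^2\}}$ and put the differences into $Y'$. This decreases $\Sigma$ and accounts for the first term in (\ref{b3}). So assume that $\|\xi_k\|\le2\de^2$.

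Let $\Sigma_k=E(\xi_k\otimes\xi_k)$ and $B_k=I+\sum_{j>k}\Sigma_j$. Let $\phi(z)$ be the point of $[-\de,\de]$ nearest to $z$, and let $E_k$ denote integration of $y_k$ with respect to $P$. Start from $Y_0=0$. Given $y_1,\ldots,y_{k-1}$, put $z_k=\langle Y_{k-1},\xi_k\rangle$ and give $y_k$ the density $1-\phi(z_k)+E_k\phi(z_k)$. The conditional mean of $\xi_k$ is then
\[
b_k=-\Sigma_kY_{k-1}+r_k,\qquad r_k=E_k\big((z_k-\phi(z_k))\xi_k\big).
\]
Set $Y_k=Y_{k-1}+B_k^{-1}(\xi_k-b_k)$. This is a $Q$-martingale, and $B_kY_k=B_{k-1}Y_{k-1}+\xi_k-r_k$. Since $B_n=I$, we have $\sum\xi_k=Y_n+\sum r_k$. We take $Y=Y_n$.

Since $\Sigma_k\le4\de^4B_k$, the conditional covariance of $Y_k-Y_{k-1}$ is at most
\begin{equation}\label{tel}
(1+2\de)B_k^{-1}\Sigma_kB_k^{-1}\le(1+3\de)(B_k^{-1}-B_{k-1}^{-1}).
\end{equation}
Hence $E_Q(Y_k\otimes Y_k)\le(1+3\de)(B_k^{-1}-B_0^{-1})$, which gives (\ref{b2}). The conditional entropy at step $k$ is at most $(\frac12+C\de)E_kz_k^2$. By concavity, $\tr(\Sigma_kB_{k-1}^{-1})\le\log\det B_{k-1}-\log\det B_k$. Therefore
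\begin{align*}
\Ent(Q|P)&\le(\tfrac12+C\de)\sum_k\tr\big(\Sigma_k(B_{k-1}^{-1}-B_0^{-1})\big)\\
&\le(\tfrac12+C\de)\big(\log\det B_0-\tr(I-B_0^{-1})\big).
\end{align*}
As $E_Q\|Y\|^2\le(1+3\de)\tr(I-B_0^{-1})$, we get (\ref{b1}).

Fix a vector $e$ with $\|e\|\le2\de^2$. The martingale $\langle Y_k,e\rangle$ has increments bounded by $8\de^4$ and, by (\ref{tel}), total conditional variance at most $8\de^4$. Freedman's inequality, \cite{Fr}, gives
\[
Q(|\langle Y_k,e\rangle|>\de)\le2\exp\Big(-\frac{\de^2}{16\de^4(1+\de)}\Big)\le2e^{-1/(20\de^2)} .
\]
Integrate $e$ with respect to the law of $\xi_k$ and use $|z_k|\le n$. We get $E_Q\|r_k\|^2\le2n^2e^{-1/(20\de^2)}$, and (\ref{b3}) follows.
\end{proof}

\section{Proof of Lemma \ref{lem-low}}\label{sec-low}

It suffices to show that
\begin{equation}\label{lowgoal}
\liminf S^{-1}\log Z_t\ge-\JJ(h_1^2)
\end{equation}
whenever $0\le h_1\in C_c^\ff$ and $\int h_1^2=1$. Indeed, $\JJ(h_1^2)$ is close to $\chi$ if we mollify $u_*$, add a small constant, take the square root, multiply by a fixed smooth cutoff equal to one near the support of $u_*$, and normalize.

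We first construct a reference law $\bP$ under which the path has roughly the profile $h_1^2$. We then reveal the path on finer and finer time grids, and apply Lemma \ref{lem-bal} at each refinement. Only the last refinement has a cost of order $S$.

Fix a small $\si>0$, and a small $\ep>0$ depending only on $d$, $\theta$ and $\alpha_0$. Constants written $C_0$ do not depend on $\si$. By (\ref{scales}), (\ref{low}) and $\beta\ge1$, the quantity $t\psi_0(1/R)$ tends to infinity and is $o(S)$. Divide $[0,t]$ into $n_*=\lceil t\psi_0(1/R)/\si\rceil=o(S)$ blocks of equal length $\tau_0\sim\si/\psi_0(1/R)$.

\subsection{The reference law}

Let $\wt P$, $\wt\psi$ and $T_s$ be the law, exponent and semigroup of the process obtained from $X$ by deleting the jumps larger than $R$. If $\Pi$ is the L\'evy measure, the usual truncation inequality gives
\begin{equation}\label{tr}
\Pi(|y|>R)+R^{-2}\wt E|X_1|^2\le C_0\sup_{|p|\le1/R}\psi(p)\le C_0\psi_0(1/R).
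\end{equation}
Hence $Z_t\ge e^{-o(S)}\wt Ee^{-H_t}$, and $\psi-C_0\psi_0(1/R)\le\wt\psi\le\psi$. In particular $\wt\psi\sim\psi$ uniformly on $|p|\ge1$, and so (\ref{low}) holds for $\wt\psi$. By Potter's bounds,
\begin{equation}\label{pl}
\tau_0\wt\psi(p)\ge c\,\big(R\min(|p|,1)\big)^{1-\ep}-C .
\end{equation}
Under $\wt P$ the martingale $X_s/R$, $s\le\tau_0$, has jumps of size at most one and variance at most $C_0\si$. Therefore
\begin{equation}\label{exp}
\wt E\exp\Big(\sup_{s\le\tau_0}|X_s|/R\Big)\le C_0 .
\end{equation}
Let $h(x)=h_1(x/R)$ and $c_h=\int hT_{\tau_0}h$. Taylor's formula and (\ref{exp}) show that $c_h/R^d$ is within $C_0\si$ of $1$, and that for $s\le\tau_0$,
\begin{equation}\label{hp}
T_sh(Rx)\le h_+(x):=\min\big(h_1(x)+C_0\si,\ C_0e^{-|x|}\big).
\end{equation}

Let $\pi=c_h^{-1}hT_{\tau_0}h$, and let $\wt P^\pi$ be the law of the truncated process with initial density $\pi$. Since $H_t$ is translation invariant, we may use $\wt P^\pi$ in place of $\wt P$. Define
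\[
\frac{d\bP}{d\wt P^\pi}=\prod_{i=1}^{n_*}\frac{h(X_{i\tau_0})}{T_{\tau_0}h(X_{(i-1)\tau_0})} .
\]
Under $\bP$ the points $X_{i\tau_0}$ form a stationary Markov chain with density $\pi$, and they are joined by independent bridges of the truncated process. By Jensen's inequality,
\begin{equation}\label{e0}
\Ent(\bP|\wt P^\pi)=n_*\int\pi\log\frac h{T_{\tau_0}h}\le n_*\log\frac{R^d}{c_h}=o(S).
\end{equation}
The part of a block between the times $s<s'$, measured from the start of the block, has law
\begin{equation}\label{piece}
c_h^{-1}\,T_sh(x)\,T_{\tau_0-s'}h(X_{s'-s})\,d\wt P^x\,dx .
\end{equation}
In particular, the law of its increments is at most $C$ times their law under $\wt P$. So the upper bounds of Lemma \ref{lem-occ} hold under $\bP$, with $\wt\psi$ and an extra constant factor.

We claim that the density of $X_{\tau_0}/R$ under $\wt P$ is bounded below on compact sets, uniformly in large $t$. Its exponent $\tau_0\wt\psi(p/R)$ lies between $c|p|^{\alpha_0}-C$ and $C|p|^2$. So every sequence $t\to\ff$ has a subsequence along which the densities converge uniformly to $q_1$, where $q_s$ are the densities of a symmetric L\'evy process whose exponent satisfies the same bounds. Suppose that $q_1(y)=0$. As $q_{1-s}(0)>0$, the Chapman--Kolmogorov equation gives $q_s(y)=0$ for $s<1$. By analyticity in $s$ this holds for all $s>0$. But $q_1$ is positive near zero, so $q_n(y)>0$ for large $n$. This proves the claim.

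It follows that the transition density of the chain is at least $c\pi(y)$. By this Doeblin condition, the chain has exponentially decaying maximal correlations, uniformly in $t$.

\subsection{The conditional mean given the ends of the blocks}

Let $\Lambda=R\log^2t$ and $\LL=(2\pi/\Lambda)\ZZ^d\setminus\{0\}$, and put
\[
\bar H(\mu)=\Lambda^{-d}\sum_{p\in\LL}v(p)|\wh\mu(p)|^2 .
\]
By (\ref{poi}), $\bar H(\mu)=\int v|\wh\mu|^2\dd$ when $\mu$ is supported in a cube of side $\Lambda/2$. We show that $m_0=\bE(\ell_t\,|\,X_{i\tau_0},\,0\le i\le n_*)$ satisfies
\begin{equation}\label{m0}
\bE\bar H(m_0)\le S\big(\|\nabla h_1^2\|_2^2+C_0\si+o(1)\big).
\end{equation}

The mean of $m_0$ has density
\[
\rho u_1(x/R):=\frac t{c_h\tau_0}\int_0^{\tau_0}T_sh(x)\,T_{\tau_0-s}h(x)\,ds .
\]
Since $T_s$ commutes with derivatives, Taylor's formula gives $\|\nabla u_1-\nabla h_1^2\|_2\le C_0\si$, and the second derivatives of $u_1$ are bounded in $L^2$. By (\ref{hp}), $u_1(x)\le Ce^{-2|x|}$. So the Poisson summation formula shows that $\bar H(\bE m_0)$ differs from the corresponding integral by $O(t^2e^{-c\Lambda/R})=o(1)$. As $v(p)\le b|p|^2+C|p|^4$, we find that $\bar H(\bE m_0)$ is bounded by the right side of (\ref{m0}).

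By the decay of correlations, (\ref{br}) and (\ref{pl}),
\[
{\rm Var}\,\wh m_0(p)\le Cn_*\min\big(\tau_0,1/\wt\psi(p)\big)^2\le\frac{Ct}{\wt\psi(p)}\big(R\min(|p|,1)\big)^{\ep-1}.
\]
By (\ref{low}) and Condition 3, $\bE\bar H(m_0-\bE m_0)\le CtR^{\ep-1}$. This is $o(S)$ by (\ref{scales}), and (\ref{m0}) follows.

\subsection{The intermediate time scales}

Let $\tau_j=\tau_0\lceil t^\ep\rceil^{-j}$, and let $J\le2+1/\ep$ be the first index with $\tau_J\le t^{-\ep}$. Let $\GG_j$ be generated by the positions at the multiples of $\tau_j$. Put $m_j=\bE(\ell_t|\GG_j)$ for $j\le J$, and $m_{J+1}=\ell_t$. Under $\bP$, given $\GG_{j-1}$, the difference $m_j-m_{j-1}$ is a sum of independent centered measures $\xi_k$, one for each interval of length $\tau_{j-1}$. Each $\xi_k$ is a function of the new data $y_k$ in its interval. These are the positions at the multiples of $\tau_j$ or, when $j=J+1$, the whole path.

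Define a law $\bQ$ as follows. On $\GG_0$ it agrees with $\bP$. For $j=1,\ldots,J+1$ in turn, given $\GG_{j-1}$, sample the $y_k$ from the law of Lemma \ref{lem-bal}, with $\de=t^{-\ep/8}$ and a norm specified below. Let $e_j$ be the $\bQ$-expectation of the conditional entropy of step $j$. Then
\begin{equation}\label{chain}
\Ent(\bQ|\wt P^\pi)=\Ent(\bP|\wt P^\pi)+\sum_{j=1}^{J+1}e_j .
\end{equation}
By induction on $j$, the $\bQ$-law of the endpoints and data of any one interval is at most $(1+2\de)^{J+1}=1+o(1)$ times its $\bP$-law. So nonnegative functions of a single interval can be estimated under $\bP$. For both of the norms used below we check that, under $\bP$,
\begin{equation}\label{short}
\big[\|\xi_k\|^2\big]_m\le C_mt^{-\ep}\log t\qquad\mbox{for all }m .
\end{equation}
There are at most $t^2$ intervals. Hence (\ref{b3}) shows that, at every step, $E_\bQ\|Y'\|^2$ is smaller than any power of $t$.

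For $j\le J$ we use the norm of $\ell^2(\LL)$ in the coordinates
\[
\xi(p)=\big(t^{-3\ep}\Lambda^{-d}v(p)\min(|p|,1)\big)^{1/2}\,\wh\xi(p).
\]
Here $\xi_k$ is a signed sum of $\lceil t^\ep\rceil+1$ conditional means, so $[\wh\xi_k(p)]_m\le C_mt^\ep/\wt\psi(p)$ by (\ref{br}). Since $v|p|/\wt\psi^2\le C/|p|$ for $|p|\le1$, Minkowski's inequality gives (\ref{short}). There are at most $t^{1+\ep}$ intervals of length $\tau_{j-1}$. Therefore
\[
s(p):=E_\bQ\sum_k\bE\big(|\xi_k(p)|^2\,\big|\,\GG_{j-1}\big)\le C\rho\,v(p)/\wt\psi^2(p).
\]
By (\ref{b1}) and the diagonal bound for $\DD$, $e_j\le C\sum_p\log(1+s(p))$. By (\ref{b2}), $E_\bQ|Y(p)|^2\le4\min(1,s(p))$. Thus
\[
e_j+E_\bQ\bar H(m_j-m_{j-1})\le Ct^{3\ep}\sum_{p\in\LL}\frac{\log(1+s(p))}{\min(|p|,1)}+o(1).
\]
Split the sum at $K_1=Kt^{-4\ep}$, and recall that $R^dK^d=S$. The terms with $|p|\le K_1$ contribute at most $t^{3\ep+o(1)}\Lambda^dK_1^d\le St^{-\ep+o(1)}$. By Conditions 1 and 3 and Potter's bounds, the other terms contribute at most
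\[
Ct^{3\ep}\Lambda^d\rho K_1^{d-\alpha_0}/F^{-1}(K_1^d)\le SK^{-\alpha_0}t^{C'\ep},
\]
where $C'$ depends only on $d$ and $\theta$. So, if $\ep$ is small,
\begin{equation}\label{mid}
e_j+E_\bQ\bar H(m_j-m_{j-1})=o(S),\qquad1\le j\le J .
\end{equation}

\subsection{The last time scale}

For $j=J+1$ we use the norm $\|\mu\|^2=2\bar H(\mu)$. Let $\ell^k$ be the occupation measure of the $k$-th interval of length $\tau_J$, so that $\xi_k=\ell^k-\bE(\ell^k|\GG_J)$. By (\ref{mm}), $[\|\ell^k\|^2]_m\le C_m\tau_J$, which gives (\ref{short}). We have $\ell_t=m_J+Y+Y'$ and $E_\bQ(Y|\GG_J)=0$. By (\ref{b1}) and the concavity of $\DD$,
\begin{equation}\label{last}
e_{J+1}+E_\bQ\bar H(\ell_t)\le E_\bQ\bar H(m_J)+\big(\tfrac12+o(1)\big)\DD\Big(\sum_k\bE(\ell^k\otimes\ell^k)\Big)+o(1).
\end{equation}

Let $r=R/\log t$. By Doob's inequality and (\ref{tr}), the probability that the path moves farther than $r$ during a given interval is at most $R^{-1+o(1)}$. By H\"older's inequality, these events contribute at most $tR^{-1+o(1)}=o(S)$ to the trace of the operator in (\ref{last}). By (\ref{hp}) and (\ref{piece}), the rest of the operator is at most $A_u$, with the following $\om$ and $u$. The measure $\om$ is $\tau_J^{-1/2}\ell_{\tau_J}$ under $\wt P$, replaced by zero if the path leaves $\{|x|\le r\}$. On each cube of a grid of side $l=R/\sqrt{\log t}$, the function $u$ equals the supremum of $(t/c_h)h_+^2(\cdot/R)$ over the $r$-neighborhood of the cube.

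The upper bound in Lemma \ref{lem-det} was proved one cube at a time, and for one cube our norm agrees with that of $\HH_{2v}$. By (\ref{m2}), $a\le4v/\wt\psi$. Treating $|p|\le1$ and $|p|>1$ separately, we get
\[
\tfrac12\DD(A_u)\le(1+o(1))\int\big(F(u)+C\log(1+u)\big)\,dx .
\]
The ratio $(F(s\rho)+C\log(1+s\rho))/F(\rho)$ tends to $s^\theta$. For bounded $s$ it is at most $Cs^{\theta/2}$, by Potter's bounds and the inequality $F(y)\le Cy$. By dominated convergence,
\begin{equation}\label{fin}
\limsup\frac{\DD(A_u)}{2S}\le(1+C_0\si)\int h_+^{2\theta}\,dx .
\end{equation}
The right side tends to $\int h_1^{2\theta}$ as $\si\to0$. Combining (\ref{e0}), (\ref{m0}), (\ref{chain}) and (\ref{mid})--(\ref{fin}), we obtain
\begin{equation}\label{tot}
\limsup S^{-1}\big(\Ent(\bQ|\wt P^\pi)+E_\bQ\bar H(\ell_t)\big)\le\JJ(h_1^2)+c(\si),
\end{equation}
where $c(\si)\to0$ as $\si\to0$.

Let $\Omega$ be the event that the path stays in $\{|x|\le\Lambda/4\}$. On this event $\bar H(\ell_t)=H_t$. By (\ref{exp}) and a union bound over the intervals of length $\tau_J$, $\bQ(\Omega)\to1$. Let $\varphi=d\bQ/d\wt P^\pi$. By Jensen's inequality,
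\[
\wt E^\pi e^{-H_t}\ge\bQ(\Omega)\exp\big(-E_\bQ(\bar H(\ell_t)+\log\varphi\,|\,\Omega)\big).
\]
Since $\varphi\log\varphi\ge-1$, we have $E_\bQ(\log\varphi;\Omega)\le\Ent(\bQ|\wt P^\pi)+1$. So (\ref{tot}) implies (\ref{lowgoal}). \qed

\section{Proof of Lemma \ref{lem-var}}\label{sec-var}

The arguments for existence and symmetry are standard; compare \cite{DG}. For uniqueness we use the height function interpolation of Delgadino, Yan and Yao, \cite{DYY}, which is applied to Sobolev seminorms in \cite{DV}.

\medskip\noindent{\bf Compactness.} By scaling, the infimum of $\JJ$ over functions of mass $m$ is $\chi m^\zeta$, where
\[
\zeta=\frac{2\theta+d(2-\theta)}{2+d(2-\theta)}<1 .
\]
A minimizing sequence $u_n$ is bounded in $H^1$, by Nash's inequality. Since $\int_{\{u_n\le\ep\}}u_n\le\ep^{1-\theta}\JJ(u_n)$, the Cauchy--Schwarz inequality shows that $|\{u_n>\ep\}|\ge c$ for some $\ep,c>0$. In particular $\chi>0$. By \cite[Theorem 8.10]{LL}, after translations a subsequence converges weakly in $H^1$, and almost everywhere, to a function $u$ of mass $m>0$. The Brezis--Lieb lemma, \cite[Theorem 1.9]{LL}, with exponents $1$ and $\theta$, gives $\|u_n-u\|_1\to1-m$ and
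\[
\JJ(u_n)=\JJ(u)+\JJ(|u_n-u|)+o(1).
\]
Hence $1\ge m^\zeta+(1-m)^\zeta$, and so $m=1$. Thus $u$ is a minimizer and $u_n\to u$ in $L^1$.

\medskip\noindent{\bf Symmetry.} The symmetric decreasing rearrangement $u$ of a minimizer is a minimizer. On the open set $\{u>0\}$ it is locally bounded below, so it is a smooth solution there of
\begin{equation}\label{EL}
-2\Delta u+\theta u^{\theta-1}=\la
\end{equation}
for some constant $\la$. This set is a bounded ball, since otherwise $\Delta u\to+\ff$ at infinity and $u$ would eventually increase. Suppose that the radial derivative vanishes at an interior point other than the center. By monotonicity the second derivative vanishes too, and uniqueness for the radial form of (\ref{EL}) makes $u$ constant, which is impossible.

The theorem of Brothers and Ziemer, \cite{BZ}, states that a nonnegative function with the same Dirichlet integral as its rearrangement $u$ is a translate of $u$, provided $\{\nabla u=0,\ 0<u<\sup u\}$ is a null set. So every minimizer is a translate of a radial one.

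\medskip\noindent{\bf Uniqueness.} For a radial minimizer $u$, define $y(s)$, $0<s<1$, by $\int\min(u,y(s))\,dx=s$. Then $y'=1/|\{u>y\}|$. So $y$ is smooth and bounded, with $y(0+)=0$, $y'(0+)>0$, $y'(1-)=\ff$ and $y''>0$. Conversely, each $y$ with these properties determines a continuous radial probability density with compact support. The coarea formula gives
\[
\JJ(u)=c_d\int_0^1\frac{(y')^{2+2/d}}{y''}\,ds+\theta\int_0^1y^{\theta-1}\,ds,
\]
with $c_d>0$. The first integrand is convex in $(y',y'')$, and the second is strictly convex in $y$. If there were two radial minimizers, the average of their functions $y$ would give a smaller value of $\JJ$.

\medskip\noindent{\bf The functionals $\JJ_M$.} Suppose that $M_n\to\ff$ and that $\JJ_{M_n}(u_n)$ is bounded. Let $\wt u_n=(\min(u_n,M_n)-s_{M_n})^+$. Then $\JJ(\wt u_n)\le\JJ_{M_n}(u_n)$ and, by Nash's inequality,
\[
\|u_n-\wt u_n\|_1\le M_n^{-1}\Big(\int f_{M_n}(u_n)\,dx+\|u_n\|_2^2\Big)\to0 .
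\]
The last two assertions of the lemma follow on applying the preceding results to $\wt u_n/\|\wt u_n\|_1$. \qed

\medskip
It remains to verify the equation in Remark \ref{rem-BM}. When $d=1$, (\ref{EL}) shows that $(u_*')^2-u_*^\theta+\la u_*$ is constant on $\{u_*>0\}$. Put $a_1=\int(u_*')^2$ and $a_2=\int u_*^\theta$. Minimality under dilations that preserve the mass gives $3a_1=(1-\theta)a_2$. Multiplying (\ref{EL}) by $u_*$ and integrating gives $\la=2a_1+\theta a_2$. Hence $a_1-a_2+\la=0$, so the constant is zero, and $\la/\chi=(2+\theta)/(4-\theta)$.

\end{document}
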